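\documentclass[12pt,a4paper]{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\e{{\epsilon}}
\def\k{{\kappa}}
\def\l{{\lambda}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\P{{\mathbb P}}
\def\F{{\mathscr F}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\II{{\mathcal I}}
\def\KK{{\mathcal K}}
\def\JJ{{\mathcal J}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Small eigenvalues and singular perturbations]{Small eigenvalues and residual eigenvalues along singular character perturbations}
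\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Risager proved that Selberg's eigenvalue conjecture holds for all congruence groups if and only if no character perturbation of any Hecke congruence group creates residual eigenvalues. We prove this equivalence for one group and one explicit perturbation at a time, with multiplicities, and without assuming that the group is arithmetic. More generally, we determine the cusp forms along every one-parameter group of character twists that is non-trivial at some cusp. Outside a countable set of parameters, only the cusp forms forced by symmetry remain.
\end{abstract}
\maketitle

\section{Introduction}

Let $\G\subset\mathrm{PSL}_2(\R)$ be a cofinite group with a cusp of width one at infinity, and let $\chi$ be a unitary character of $\G$. An eigenvalue $\l$ of
\[
\Delta=-y^2(\partial_x^2+\partial_y^2)
\]
on $L^2(\G,\chi)$ is \emph{small} if $0<\l<1/4$. Selberg \cite{Se1} conjectured that congruence groups have no such eigenvalues.

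Write $e(x)=e^{2\pi ix}$. A holomorphic modular form $f=\sum_{n\ge0}a_ne(nz)$ of weight $2$ for $\G$ defines a harmonic form $\alpha=\Re(f(z)dz)$ and characters
\[
\chi_\e(\g)=\chi(\g)\,e\Big(\e\int_z^{\g z}\alpha\Big),\qquad \e\in\R .
\]
Let $A(\G,\e)$ be the Laplacian on $L^2(\G,\chi_\e)$. We compare two properties of the triple $(\G,\chi,f)$:
\begin{enumerate}
\item[(S)] $A(\G,0)$ has no small eigenvalue.
\item[(R)] If $0<a\le b<1/4$, then $A(\G,\e)$ has no residual eigenvalue in $[a,b]$ once $\abs\e$ is small enough.
\end{enumerate}
Risager \cite[Theorem 1.1]{Ri} proved that Selberg's conjecture is equivalent to (R) holding for \emph{all} groups $\G_0(q)$, \emph{all} Dirichlet characters and \emph{all} $f$ with $a_0=0$. His proof passes to a twist of uncontrolled conductor, so it gives no equivalence at a fixed level. He also suggested that the passage from (R) to (S) depends on arithmeticity. We show that a single triple suffices and that arithmeticity plays no role.

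Every homomorphism $\G\to\R$ is the period map of exactly one $f$ whose constant terms at all cusps are real. We lose no family $\chi_\e$ by assuming from now on that $f$ has this property. We call $f$ \emph{singular} if it is not a cusp form. Put
\[
G=\{g\in\operatorname{Isom}(\H): g^*\alpha=\alpha\},
\]
where isometries may reverse orientation. This group contains $\G$ with finite index. We call $f$ \emph{asymmetric} if infinity has the same stabilizer in $G$ as in $\G$. As we check in Section \ref{proofs}, this holds whenever
\begin{equation}\label{test}
\Re(a_2\overline{a}_1^{\,2})\neq0 .
\end{equation}

\begin{theorem}\label{main}
Let $\G$ be any cofinite group as above, and let $\chi$ be trivial on the stabilizer of infinity. Let $f$ be singular and asymmetric, with $a_0=0$. Then \textup{(S)} and \textup{(R)} are equivalent for $(\G,\chi,f)$.

More precisely, let $0<a<b<1/4$, where $a,b$ are not eigenvalues of $A(\G,0)$. For all sufficiently small $\e\ne0$, the number of residual eigenvalues of $A(\G,\e)$ in $[a,b]$ equals the number of all eigenvalues of $A(\G,0)$ in $[a,b]$, both counted with multiplicity.
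\end{theorem}

The theorem applies to the Eisenstein series used in \cite{Ri}. With $E_2=1-24\sum_{n\ge1}\sigma_1(n)e(nz)$ these are
\[
f_{q_1,q_2}(z)=E_2(z)-q_1E_2(q_1z)-E_2(q_2z)+q_1E_2(q_1q_2z).
\]

\begin{corollary}\label{level}
Let $q_1,q_2\ge2$, not both equal to $2$. Let $q$ be a multiple of $q_1q_2$ and let $\chi$ be an even Dirichlet character modulo $q$. Then $(\G_0(q),\chi)$ has no small eigenvalue if and only if $(\G_0(q),\chi,f_{q_1,q_2})$ satisfies \textup{(R)}. In particular, Selberg's conjecture is equivalent to \textup{(R)} for the single form $f_{2,3}$ on the levels divisible by $6$.
\end{corollary}

Without asymmetry Theorem \ref{main} is false (see Section \ref{further}). We deduce it from a result that covers every singular $f$ and the whole discrete spectrum. Decompose $\operatorname{Ind}_\G^G\chi$ into irreducible representations $\rho$. Call $\rho$ \emph{open} if, for some cusp at which $f$ vanishes, the stabilizer of that cusp in $G$ fixes a non-zero vector of $\rho$. The open summands and the remaining ones give a splitting
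\begin{equation}\label{split}
L^2(\G,\chi_\e)=L^+_\e\oplus L^-_\e
\end{equation}
which is preserved by the Laplacian. For all $\e$ outside a discrete set, symmetry alone forces the functions in $L^-_\e$ to be cuspidal. The simplest example is that of functions which are odd under a reflection.

\begin{theorem}\label{class}
Let $\G$ be cofinite, let $\chi$ be any unitary character, and let $f$ be any singular form.
\begin{enumerate}
\item For all but countably many $\e$, the cusp forms of $A(\G,\e)$ span exactly $L^-_\e$.
\item Let $a,b$ be as in Theorem \ref{main}. For all sufficiently small $\e\neq0$, the number of residual eigenvalues of $A(\G,\e)$ in $[a,b]$ equals the number of eigenvalues of $A(\G,0)$ on $L_0^+$ in $[a,b]$.
\end{enumerate}
\end{theorem}

Under the hypotheses of Theorem \ref{main} we have $L^-_\e=0$. So for all but countably many $\e$, the operators in Corollary \ref{level} have no cusp forms at all.

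\begin{remark}
We do not prove Selberg's conjecture. For the bound $\l\ge975/4096$ see Kim and Sarnak \cite{KS}, and for verifications at small level see Huxley \cite{Hu} and Booker, Lee and Str\"ombergsson \cite{BLS}. Nor do we treat perturbations by cusp forms $f$. The proof in \cite{Ri} that (R) implies Selberg's conjecture also uses only singular $f$.
\end{remark}

\begin{remark}
The idea of detecting small eigenvalues by character perturbations is due to Balslev and Venkov \cite{BV1}. Phillips and Sarnak \cite{PS1,PS2} predicted that deformations destroy cusp forms, and Theorem \ref{class} confirms this along every singular family. The first order conditions in \cite{PS1,PS2,BV2,Ri} are checked by the non-vanishing of $L$-functions. Petridis and Risager \cite{PR} found conditions of higher order. For cusp forms produced by reflections see \cite{Ve,St}.

Our proof uses no $L$-functions, but it borrows several ideas. Following an eigenvalue branch into a degeneration goes back to Wolpert \cite{Wo}, and Hillairet and Judge \cite{HJ} used it to exclude embedded eigenvalues for generic triangles with a cusp. Cutting off Fourier terms is the pseudo-Laplacian method of Colin de Verdi\`ere \cite{CV}, applied to families of characters by Bruggeman \cite{Br}. The factor $\abs\e^{2s-1}$ at a closing cusp appears in work on $\G_0(4)$ by Selberg \cite{Se2} and by Bruggeman, Fraczek and Mayer \cite{BFM}.
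\end{remark}

The proof runs as follows. Fix an irreducible representation $\rho$ of $G$. At the cusps where $f$ does not vanish, the Fourier frequencies are the numbers $\e+\nu$, with $\nu$ in a discrete set $\Lambda$. We call the points of $-\Lambda$ \emph{critical} and the open intervals between consecutive ones \emph{gaps}. The coefficients of frequency $\e+\nu$ form a finite-dimensional space $V_\nu$. Poincar\'e series define a Hermitian operator $M=M(\e,s)$ on $V_\nu$, and Eisenstein series define a linear map $B=B(\e,s)$ into $V_\nu$. We say that $\nu$ is \emph{cyclic} at $(\e,s)$ if
\[
\sum_{i\ge0}\operatorname{im}(M^iB)=V_\nu .
\]
In Section \ref{perturbation} we use perturbation theory to prove:

\begin{theorem}\label{notcyclic}
Suppose that the family attached to $\rho$ has a cusp form for uncountably many $\e$. Then there are $\nu\in\Lambda$ and a gap $I$ such that $\nu$ is cyclic at no point of $I\times{]1,\infty[}$.
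\end{theorem}

In Section \ref{kloosterman} we expand $M$ and $B$ in Kloosterman sums and prove the opposite:

\begin{theorem}\label{cyclic}
Let $\rho$ be irreducible and open. Then for every $\nu\in\Lambda$ and every gap $I$, the index $\nu$ is cyclic at some point of $I\times{]1,\infty[}$.
\end{theorem}

Section \ref{proofs} combines the two, and Section \ref{further} discusses the hypotheses.

\section{The automorphic Laplacian and Poincar\'e series}\label{basics}

From now on $f$ is singular and $h$ is a real primitive of $\alpha$ on $\H$.

\subsection{The symmetry group}
The group $G$ is closed, and its Lie algebra is invariant under the lattice $\G$. So this Lie algebra is $0$ or $\mathfrak{sl}_2(\R)$. The second case is impossible, since no non-zero $1$-form is invariant under all rotations. Hence $G$ is discrete and contains $\G$ with finite index. The formula $m(\g)=h(\g z)-h(z)$ defines a homomorphism $m:G\to\R$.

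Let $\rho$ be a unitary representation of $G$ on a finite-dimensional space $V\ne0$, and put $\rho_\e(\g)=e(\e m(\g))\rho(\g)$. A $V$-valued function $u$ on a $G$-set is \emph{equivariant} if $u(\g\,\cdot)=\rho_\e(\g)u$. The square integrable equivariant functions on $\H$ form the space $L^2(G,\rho_\e)$.

We use the standard spectral theory of $\Delta$ on this space; see \cite{Ve}, applied to the orientation preserving part of $G$. Eigenvalues have finite multiplicity, and the spectrum below $1/4$ is discrete. A \emph{cusp form} is a non-zero eigenfunction with mean zero on all horocycles based at parabolic points. The eigenfunctions orthogonal to the cusp forms are the \emph{residual} ones.

Since $\operatorname{Ind}_\G^G\chi_\e\cong(\operatorname{Ind}_\G^G\chi)_\e$, the space $L^2(\G,\chi_\e)$ is the sum of the spaces $L^2(G,\rho_\e)$ over the irreducible summands $\rho$ of $\operatorname{Ind}_\G^G\chi$. The isomorphism sends a function to the vector of its translates under $G$, so it respects $\Delta$ and cuspidality. This defines \eqref{split}. Until Section \ref{proofs} we fix one $\rho$.

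\subsection{Frames and Fourier terms}
Put $n(t)z=z+t$, $N=\{n(t):t\in\R\}$ and $jz=-\overline z$. Define involutions
\[
w_\k z=-\k/z\quad(\k>0),\qquad w_\k z=-\k/\overline z\quad(\k<0).
\]
Every isometry that does not fix $\infty$ is uniquely of the form $n(t)w_\k n(t')$. We have $jn(t)j=n(-t)$ and $jw_\k j=w_\k$.

In a coordinate that puts a parabolic point $p$ at infinity, $h$ equals $c_0x+c_1+o(1)$ as $y\to\infty$, because the constant terms of $f$ are real. We call $p$ \emph{moving} if $c_0\ne0$ and \emph{stationary} otherwise. At a stationary point $h$ has a limit $h(p)$.

A \emph{frame} is an isometry $g$ such that $g\infty$ is parabolic and
\[
h(gz)=x+c(g)+o(1)\qquad(y\to\infty)
\]
for a constant $c(g)$. The frames over a given moving point form one coset $gN$. The set $\F$ of frames satisfies $G\F N=\F$. The quotient $G\backslash\F$ is a finite non-empty union of circles, to which we give the measure $dt$ coming from $N$.

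For $\nu\in\R$ put $\xi_\nu=\e+\nu$, and let $V_\nu$ be the space of functions $v:\F\to V$ with
\[
v(\g g\,n(t))=e(\xi_\nu t)\rho_\e(\g)v(g),\qquad\g\in G .
\]
It has finite dimension and carries the $L^2$ inner product of $G\backslash\F$. Multiplication by $e(-\e c(g))$ identifies it with the same space for $\e=0$. The set $\Lambda=\{\nu:V_\nu\ne0\}$ is a finite non-empty union of two-sided arithmetic progressions. For an equivariant function $u$ on $\H$, Fourier expansion on the circles gives
\[
u(g(iy))=\sum_{\nu\in\Lambda}u_\nu(y)(g),\qquad u_\nu(y)\in V_\nu .
\]
We call $u_\nu$ the \emph{$\nu$-term} of $u$.

At the stationary points $p$ choose height functions $y_p$ with $y_{\g p}(\g z)=y_p(z)$. Let $V_*$ be the space of equivariant functions on the set of stationary points. Multiplication by $e(-\e h(p))$ identifies it with the same space for $\e=0$. The representation $\rho$ is open exactly when $V_*\neq0$. The means of $u$ over the horocycles $y_p=y$ form the \emph{constant term} $u_*(y)\in V_*$. For non-critical $\e$, an eigenfunction $u$ is a cusp form if and only if $u_*=0$.

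\subsection{Poincar\'e series and Eisenstein series}
Put
\[
F(b,z)=\sum_{k\ge0}\frac{z^k}{k!\,(b)_k},\qquad (b)_k=b(b+1)\cdots(b+k-1).
\]
If $\Delta u=s(1-s)u$ with $s>1/2$, then a Fourier term of frequency $\xi\ne0$ is a combination of the growing and decaying solutions
\[
\II_s(\xi,y)=y^sF(s+\tfrac12,\pi^2\xi^2y^2),\qquad
\KK_s(\xi,y)=\int_\R\frac{y^se(-\xi x)}{(x^2+y^2)^s}\,dx .
\]
The second is a positive multiple of $\sqrt y\,K_{s-1/2}(2\pi\abs\xi y)$. For $s\notin\frac12+\Z$ it is proportional to
\begin{equation}\label{Kexp}
y^{1-s}F(\tfrac32-s,\pi^2\xi^2y^2)+\frac{\Gamma(1/2-s)}{\Gamma(s-1/2)}\,\abs{\pi\xi}^{2s-1}\,\II_s(\xi,y).
\end{equation}
For $s>1$, $v\in V_\nu$ and $\eta\in V_*$ we have the convergent series
\begin{align*}
P_v(z)&=\sum_{g\in\F/N}\II_s(\xi_\nu,\Im g^{-1}z)\,e(\xi_\nu\Re g^{-1}z)\,v(g),\\
E_\eta(z)&=\sum_{p\ \mathrm{stationary}}y_p(z)^s\,\eta(p).
\end{align*}
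Apart from the terms $\II_sv$ and $y^s\eta$, they are square integrable in the cusps.

To write down their Fourier terms, consider equivariant functions $a$ on $\F$ with $\sum_{g\in G\backslash\F}\abs{a(g)}<\infty$. Define $a^\nu\in V_\nu$ by
\[
\ip{a^\nu}{v}=\sum_{g\in G\backslash\F}\ip{a(g)}{v(g)},\qquad v\in V_\nu .
\]
These are the Fourier coefficients of an atomic measure on a union of circles. The usual formula for the atoms reads
\begin{equation}\label{inversion}
a(g\,n(t))=\lim_{L\to\infty}\frac1{2L}\sum_{\nu\in\Lambda,\ \abs\nu\le L}e(\xi_\nu t)\,a^\nu(g).
\end{equation}
Omitting finitely many $\nu$ does not change this limit.

Put $\F_\k=\F\cap\F w_\k$. Define $(A_\k a)(g)=a(gw_\k)$ for $g\in\F_\k$, and $(A_\k a)(g)=0$ otherwise. If $g$ is a frame and $g0$ is stationary, then $y_{g0}(gz)=\k(g)y/\abs z^2$ for some $\k(g)>0$. Put $a_\eta(g)=\k(g)^s\eta(g0)$ for these frames and $a_\eta(g)=0$ for the others. The convergence of Eisenstein series gives
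\begin{equation}\label{converge}
\sum_\k\abs\k^s\,\#(G\backslash\F_\k)<\infty,\qquad\sum_{g\bmod G}\k(g)^s<\infty\qquad(s>1).
\end{equation}
In particular each $G\backslash\F_\k$ is finite. The \emph{Kloosterman sums} are the maps
\[
A_\k^{\nu'\nu}:V_\nu\to V_{\nu'},\qquad v\mapsto(A_\k v)^{\nu'} .
\]
The adjoint of $A_\k^{\nu'\nu}$ is $A_\k^{\nu\nu'}$. Under our identifications their entries are exponential polynomials in $\e$.

For real $\xi,\xi'\ne0$ we have the classical integral
\[
\int_\R\II_s(\xi,\Im w_\k z)\,e(\xi\Re w_\k z-\xi'x)\,dx=\abs\k^sF(2s,-4\pi^2\k\xi\xi')\,\KK_s(\xi',y).
\]
It is the one behind the Fourier expansion in \cite{Ni}, with the Bessel functions $J_{2s-1}$ and $I_{2s-1}$ written as power series. Let $\e$ be non-critical. Unfolding shows that the $\nu'$-terms of $P_v$ and $E_\eta$ are
\[
\delta_{\nu\nu'}\II_s(\xi_\nu,y)v+\KK_s(\xi_{\nu'},y)M^{\nu'\nu}v\qquad\text{and}\qquad\KK_s(\xi_{\nu'},y)B^{\nu'}\eta,
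\]
where
\begin{equation}\label{MB}
M^{\nu'\nu}=\sum_\k\abs\k^sF(2s,-4\pi^2\k\xi_\nu\xi_{\nu'})A_\k^{\nu'\nu},\qquad B^{\nu'}\eta=a_\eta^{\nu'} .
\end{equation}
These series make sense for all real $\e$ and are analytic in $s>1$. The maps in the definition of cyclicity are $M=M^{\nu\nu}$ and $B=B^\nu$.

\section{Cusp forms and character perturbation}\label{perturbation}

\subsection{Continuity of small eigenvalues}
For characters of $\G$ the next lemma is in \cite[Section 3]{Ri}. We need it for each $\rho$ separately and give a direct proof.

\begin{lemma}\label{continuity}
Let $0<a<b<1/4$, where $a,b$ are not eigenvalues on $L^2(G,\rho_0)$. The number of eigenvalues on $L^2(G,\rho_\e)$ in $[a,b]$ is constant near $\e=0$.
\end{lemma}

\begin{proof}
Let $\l\in[a,b]$ have multiplicity $n$ at $\e=0$, and let $\delta>0$. Approximate a basis of eigenfunctions in the graph norm by smooth functions of compact support modulo $G$, and multiply these by $e(\e h)$. For small $\e$ this gives an $n$-dimensional space on which $\norm{(\Delta-\l)u}\le\delta\norm u$. So there are at least $n$ eigenvalues within $\delta$ of $\l$, and the count cannot drop.

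For the other inequality, choose an invariant cutoff $\psi$ which is supported in the cusps, equals $1$ outside a compact set, and has $\abs{\nabla\psi}\le\delta$. Let $u$ be an eigenfunction of norm one with eigenvalue $\l\le b$, for any $\e$. Hardy's inequality gives
\[
\tfrac14\norm{\psi u}^2\le\norm{\nabla(\psi u)}^2=\l\norm{\psi u}^2+\norm{\,\abs{\nabla\psi}u}^2 .
\]
Hence $\norm{\psi u}^2\le\delta^2/(1/4-b)$, so no mass escapes into the cusps. By elliptic estimates, orthonormal systems of such eigenfunctions for $\e_k\to0$ have a subsequence converging to an orthonormal system of eigenfunctions for $\e=0$.
\end{proof}

\subsection{Truncated forms}\label{truncated}
Fix $Y$ so large that the horoballs $g\{y>Y/4\}$, $g\in\F/N$, and $\{y_p>Y/4\}$ are pairwise disjoint. Add a smooth $G$-invariant function to $h$ to get a function $\tilde h$ that equals $x+c(g)$, respectively $h(p)$, above height $Y/2$. We identify the spaces $L^2(G,\rho_\e)$ with each other by multiplication by $e(\e\tilde h)$. This agrees with the identifications of $V_\nu$ and $V_*$.

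Take a locally $H^1$ equivariant function and delete its constant term above height $Y$. Let $\D$ consist of the resulting functions $u$ that have finite $L^2$ norm and finite energy $\E_\e(u,u)=\int\abs{\nabla u}^2$. The energy is computed separately on the two sides of height $Y$. Define $\D_\nu$ in the same way, deleting the $\nu$-term as well. Let $J_\nu$ be the union of the point $-\nu$ and the two adjacent gaps. We use $\D$ when $\e$ lies in a fixed gap, and $\D_\nu$ when $\e\in J_\nu$.

A remaining $\nu'$-term contributes
\begin{equation}\label{energy}
\int_Y^\infty\big(\norm{u_{\nu'}'}^2+4\pi^2\xi_{\nu'}^2\norm{u_{\nu'}}^2\big)\,dy
\end{equation}
to the energy above height $Y$. For these terms $\xi_{\nu'}^2\asymp1+\nu'^2$, locally uniformly in $\e$. Hence the spaces $\D$ and $\D_\nu$ do not depend on $\e$ in the stated ranges, and $\E_\e$ is a quadratic polynomial in $\e$ whose coefficients are bounded forms on them. All remaining frequencies are bounded away from zero, so the mass of $u$ above height $L$ is $O(L^{-2}\E_\e(u,u))$. The embeddings into $L^2$ are therefore compact.

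Thus $\E_\e$ is a selfadjoint holomorphic family of type (B) with compact resolvent. By the theorem of Rellich and Kato \cite[VII, Theorem 3.9 and Remark 4.22]{Ka}, its eigenvalues and normalized eigenvectors form countably many real analytic families on the whole interval. We call these eigenvalues the \emph{Rellich branches}. An analytic function which is an eigenvalue at each point of a subinterval coincides there with one of them.

We shall also use the following standard fact. Consider a holomorphic family of Fredholm operators together with a holomorphic family of additional bounded linear conditions. Then the parameters for which the combined system has a non-zero solution form an analytic set. Indeed, the kernels lie locally in a holomorphically varying space of finite dimension, and on it the condition is the vanishing of minors.

Fix $\nu\in\Lambda$ and a finite set $\Sigma\subset\Lambda$. For $u\in\D_\nu$ let $\beta u=u_\nu(Y)$ and $\beta_*u=u_*(Y)$, both taken from below. For $\l\in\C$ and $r=r_1/r_0\in\P^1(\C)$, consider the following system for $(u,\vartheta)\in\D_\nu\times V_\nu$:
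\begin{equation}\label{system}
\begin{gathered}
\E_\e(u,\tilde u)-\l\ip u{\tilde u}+\ip\vartheta{\beta\tilde u}=0\quad(\tilde u\in\D_\nu),\qquad r_0\vartheta=r_1\beta u,\\
\beta_*u=0,\qquad u_{\nu'}=0\text{ on }[Y,Y+1]\quad(\nu'\in\Sigma\setminus\{\nu\}).
\end{gathered}
\end{equation}
The first line is Fredholm for $\e$ in a connected complex neighbourhood $\Omega$ of $J_\nu$. So the triples $(\e,\l,r)$ with a non-zero solution form an analytic set
\[
Z\subset\Omega\times\C\times\P^1 .
\]

Let $\e$ be real. The first equation says that $\Delta u=\l u$ away from the cut, that $u_*'(Y)=0$, and that $u_\nu'(Y)=-\vartheta$. Continue the two deleted terms as solutions of their differential equations. Then $u$ becomes an eigenfunction on $\H$ with
\begin{equation}\label{robin}
u_*=0,\qquad u_\nu'(Y)+r\,u_\nu(Y)=0,
\end{equation}
and all its other terms decay. For non-critical $\e$, the cusp forms whose terms indexed by $\Sigma\setminus\{\nu\}$ vanish correspond to the solutions with
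\begin{equation}\label{decay}
r=r(\e,\l):=-\frac{d}{dy}\log\big(\sqrt y\,K_\mu(2\pi\abs{\xi_\nu}y)\big)\Big|_{y=Y},\qquad\mu^2=\tfrac14-\l .
\end{equation}

\begin{lemma}\label{proper}
Let $\e\in J_\nu$ be non-critical and $s>1$. If $\nu$ is cyclic at $(\e,s)$, then $(\e,s(1-s),r)\notin Z$ for every $r$.
\end{lemma}

\begin{proof}
Let $u\ne0$ be the eigenfunction given by a solution. By \eqref{robin} its $\nu$-term is $(c\,\II_s+c'\KK_s)v$, with scalars $c,c'$ and $v\in V_\nu$. Then $u-cP_v$ is square integrable and has a negative eigenvalue, so it vanishes. Thus $cv\ne0$, and $v$ is an eigenvector of $M$.

Apply Green's formula to $u$ and $E_\eta$. Since $u_*=0$, only the Wronskian of $\II_s$ and $\KK_s$ contributes, and we get $\ip v{B\eta}=0$. As $M$ is Hermitian, $v$ is orthogonal to every $M^iB\eta$. This contradicts cyclicity.
\end{proof}

\subsection{Branches of cusp forms}
A \emph{branch of type $\Sigma$} on a gap $I$ is a real analytic function $\l$ on $I$ with the following property. For every $\e\in I$ there is a cusp form with eigenvalue $\l(\e)$ whose terms indexed by $\Sigma$ vanish. Constants are not cusp forms, so $\l>0$.

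\begin{lemma}\label{crossing}
Let $\l$ be a branch of type $\Sigma$ on a gap $I$ with endpoint $-\nu$. Suppose that $\nu$ is cyclic at some point of $I\times{]1,\infty[}$. Then $\l$ extends analytically to $J_\nu$, and it is a branch of type $\Sigma\cup\{\nu\}$ on both gaps in $J_\nu$.
\end{lemma}

\begin{proof}
Call a non-zero solution of \eqref{system} \emph{null} if $\beta u=\vartheta=0$. This condition does not involve $r$.

It is enough to find null solutions with eigenvalue $\l(\e)$ for all $\e$ in an open subinterval of $I$. If $\l$ is constant, a subinterval of $J_\nu$ will do. Indeed, $\l$ then agrees with a Rellich branch of $\E_\e$ on $\D_\nu$, which extends it to $J_\nu$. The $\e\in J_\nu$ that admit a null solution for this extension form an analytic subset with an interior point, so they fill $J_\nu$. For $\e\ne-\nu$ a null solution is a cusp form of the required kind. This already settles the case $\nu\in\Sigma$.

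We next show that $\l$ stays bounded as $\e\to-\nu$ in $I$. It is a Rellich branch on $\D$, so $\l'=(\partial_\e\E_\e)(u,u)$ for a normalized eigenvector $u$. By \eqref{energy}, near $-\nu$ we have
\[
\l'=8\pi^2\xi_\nu\int_Y^\infty\norm{u_\nu}^2dy+O(\l+1).
\]
The first term has the sign of $\e+\nu$, so it can only lower $\l$ as $\e$ approaches $-\nu$. Gronwall's inequality gives the bound.

The real analytic arc $\e\mapsto(\e,\l(\e),r(\e,\l(\e)))$, $\e\in I$, lies in $Z$. It therefore lies in one irreducible component $Z_0$. By Remmert's theorem the image of $Z$ in $\Omega\times\C$ is analytic, and by Lemma \ref{proper} it has dimension at most one.

Suppose that $\dim Z_0\ge2$. Then every non-empty fibre of $Z_0\to\Omega\times\C$ is all of $\P^1$. Fix $\e\in I$, and for each real $r$ choose a non-zero solution $u_r$ with eigenvalue $\l(\e)$. Since $\E_\e$ is Hermitian,
\[
(r-r')\ip{\beta u_r}{\beta u_{r'}}=0 .
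\]
The space $V_\nu$ has finite dimension, so some $\beta u_r$ vanishes. That solution is null.

Suppose instead that $\dim Z_0=1$. Since $\l$ is bounded, the arc accumulates at a point of $Z_0$ with $\e=-\nu$. Let $\xi=\pm(\e+\nu)$, with the sign that is positive on $I$. Near the accumulation point, $Z_0$ is a finite union of parametrized discs
\[
\xi=\zeta^k,\qquad\l=\tfrac14-\mu(\zeta)^2,\qquad r=r(\zeta),
\]
with $\mu$ holomorphic and $r$ holomorphic into $\P^1$. One disc contains uncountably many points of the arc. For a suitable choice of $\log\xi$, relation \eqref{decay} with $\xi$ in place of $\abs{\xi_\nu}$ then holds identically on the universal cover of that punctured disc.

Go once around $\zeta=0$. The functions $\sqrt y\,K_\mu(2\pi\xi y)$ and $\sqrt y\,K_\mu(2\pi e^{2\pi ik}\xi y)$ satisfy the same differential equation and the same boundary condition at $Y$, so they are proportional. On the other hand
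\[
K_\mu(e^{2\pi ik}x)=e^{-2\pi ik\mu}K_\mu(x)-\pi i\,\frac{\sin2\pi k\mu}{\sin\pi\mu}\,I_\mu(x),
\]
and $I_\mu$, $K_\mu$ are linearly independent. Hence $\mu(\zeta)\in\frac1{2k}\Z\setminus\Z$ for all $\zeta$. So $\l$ is constant on the disc, and therefore on $Z_0$. As $\l>0$, we may take $0<\mu<1/2$.

By \eqref{Kexp}, for bounded $\arg\xi$ we now have
\[
r=(\mu-\tfrac12)/Y+c\,\xi^{2\mu}+o(\abs\xi^{2\mu}),\qquad c\in\R\setminus\{0\}.
\]
Take $\arg\xi=\pi$. We obtain points $(\e,\l,r)\in Z$ with $r$ finite and non-real, for all $\e$ in a real interval on the other side of $-\nu$. Put $\tilde u=u$ in \eqref{system} and take imaginary parts. This gives $\beta u=0$, so these solutions are null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notcyclic}]
A cusp form is the same as an eigenvector $u$ of $\E_\e$ on $\D$ with $u_*(Y)=0$. By hypothesis, there are a gap $I$ and a Rellich branch $\l$ on it which carries a cusp form for uncountably many $\e$. These $\e$ form an analytic subset of $I$, hence all of $I$. So $\l$ is a branch of type $\emptyset$.

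Suppose that the conclusion fails. Then Lemma \ref{crossing} applies at every critical point, from either side. Cross any number of critical points to the right and return, and then do the same to the left. This shows that $\l$ is a branch of type $\Sigma$ on $I$ for every finite $\Sigma\subset\Lambda$.

Fix $\e\in I$. The eigenspace of $\l(\e)$ has finite dimension, so it contains a cusp form all of whose $\nu$-terms vanish. This form is real analytic and vanishes on an open set, which is absurd.
\end{proof}

\section{Kloosterman sums}\label{kloosterman}

A failure of cyclicity is a polynomial relation between the series \eqref{MB}. We show that such a relation forces many others, and that these contradict the irreducibility of $\rho$.

\subsection{Independence of Bessel functions}
Let $\abs b\to\infty$ at distance at least $1/2$ from the non-positive integers. The terms with $k\ge n$ in $F(b,z)$ then sum to $O(\abs b^{-n})$. So $F(b,z)$ has an asymptotic expansion in powers of $1/b$, valid in this whole region.

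\begin{lemma}\label{bessel}
Let $z_1,\dots,z_n$ be distinct non-zero numbers and put $F_i(b)=F(b,z_i)$. If $R\ne0$ is a polynomial, then the asymptotic expansion of $R(F_1,\dots,F_n)$ is not zero.
\end{lemma}

\begin{proof}
Let $R$ be a counterexample of least degree. It is not constant. For $b>0$ we have
\[
F_i(b)=1+\int_0^\infty e^{-bt}\sum_{k\ge1}\frac{z_i^k(1-e^{-t})^{k-1}}{k!\,(k-1)!}\,dt .
\]
Products correspond to convolutions. So $R(F_1,\dots,F_n)$ is a constant plus the Laplace transform of an entire function of polynomial growth on $[0,\infty[$. By Watson's lemma the constant and all Taylor coefficients of that function vanish. Thus $R(F_1,\dots,F_n)=0$ as a meromorphic function of $b$.

At $b=-l$, with $l$ a large integer, $F_i$ has a simple pole with residue
\[
d_i=\frac{(-1)^lz_i^{l+1}}{l!\,(l+1)!}\,F_i(l+2).
\]
Its regular part is bounded on the circle $\abs{b+l}=1/2$, uniformly in $l$. The value $f_i$ of the regular part at $-l$ is the mean of $F_i$ over this circle. So $f_i$ has the asymptotic expansion of $F_i(b)$ with $b=-l$. Integrating $R(F_1,\dots,F_n)=0$ around the circle gives
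\[
\sum_id_i\,\partial_iR(f_1,\dots,f_n)=O(\max_i\abs{d_i}^2).
\]
If $\partial_iR\neq0$, minimality gives $\partial_iR(f_1,\dots,f_n)\sim c_il^{-n_i}$ with $c_i\ne0$. Summing over these $i$, we find for some constant $C$ that
\[
\sum_ic_iz_i^{l+1}l^{-n_i}(1+o(1))=O(C^l/l!^2).
\]
Divide by the largest of the sequences $\abs{z_i}^ll^{-n_i}$. Then a non-trivial combination of distinct sequences $(z_i/\abs{z_i})^l$ tends to zero. This is impossible, because its mean square is positive.
\end{proof}

\subsection{Polynomial identities}
In this subsection $a,b$ denote elements of $\Lambda$. Let $R$ be a polynomial with complex coefficients in the entries of finitely many $M^{ab}$ and $B^a$. We call $R$ an \emph{identity} if it vanishes for all $s>2$ and all $\e$ in some open interval.

\begin{lemma}\label{formal}
An identity vanishes for all real $\e$ and all $s>2$. It still does so if each $M^{ab}$ with $a\neq b$ is replaced by a finite sum $\sum_\k X_{ab,\k}A_\k^{ab}$, with arbitrary numbers $X_{ab,\k}=X_{ba,\k}$.
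\end{lemma}

\begin{proof}
In \eqref{MB} replace $F(2s,-4\pi^2\k\xi_a\xi_b)$ by an indeterminate $X_{ab,\k}=X_{ba,\k}$, also for $a=b$. Expanding $R$ gives a series
\[
\sum_K K^sR_K(\e;X).
\]
Here $K$ runs over products of boundedly many numbers $\abs\k$ and $\k(g)$. By \eqref{converge}, only finitely many such products exceed any positive bound, and the series converges absolutely for $s\ge2$ and bounded $X$. Each $R_K$ is a polynomial in finitely many of the $X$, and its coefficients are exponential polynomials in $\e$.

The polynomials $\k(\e+a)(\e+b)$ in $\e$ are distinct for distinct pairs $(\k,\{a,b\})$. So their values are distinct and non-zero for all but countably many $\e$. Fix such an $\e$ in the given interval, and suppose that $K$ is the largest index with $R_K(\e;\cdot)\ne0$. Substitute the functions $F(2s,\cdot)$, which are uniformly bounded for $s\ge2$. The series sums to zero, so $R_K$ becomes exponentially small as $s\to\infty$. This contradicts Lemma \ref{bessel}.

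Hence all coefficients of all $R_K$ vanish for uncountably many $\e$, and so for all $\e$. We may now substitute any bounded values for the $X$. Both claims follow.
\end{proof}

\begin{lemma}\label{derivation}
Let $R$ be an identity that does not involve the index $\nu\in\Lambda$. Let $D_\nu$ be the derivation given by
\[
D_\nu M^{ab}=M^{a\nu}M^{\nu b},\qquad D_\nu B^a=M^{a\nu}B^\nu .
\]
Then $D_\nu R$ is an identity.
\end{lemma}

\begin{proof}
Fix an irrational $s>2$, and let $\e\in J_\nu$ and $r>0$. Give $V_*$ the inner product for which the constant term contributes $\int\norm{u_*'}^2dy$ to the energy. The form
\[
\E_\e(u,u)+s(s-1)\norm u^2+\frac{s-1}Y\norm{\beta_*u}^2+r\norm{\beta u}^2
\]
is coercive on $\D_\nu$. Its natural boundary conditions say that $u_*$ is proportional to $y^{1-s}$ and that $u_\nu'(Y)+ru_\nu(Y)=0$.

Take one of the growing terms $\II_sv$, with $v\in V_b$ and $b\ne\nu$, or $y^s\eta$. Cut it off smoothly between heights $Y/2$ and $Y$, and remove the compactly supported error by inverting the form. We obtain a unique eigenfunction which behaves in the cusps like $P_v$, respectively $E_\eta$, except that its $\nu$-term satisfies the boundary condition with parameter $r$. Its Fourier coefficients define maps $M^{ab}(\e,r)$ and $B^a(\e,r)$ for $a,b\ne\nu$. These are real analytic on $J_\nu\times{]0,\infty[}$. Let $\Phi(\e,r)$ be the value of $R$ on them.

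For $\e\ne-\nu$ the original series correspond to $r=r(\e,s(1-s))$. This number is positive, because $\KK_s$ is a positive, convex, decaying function of $y$. By \eqref{Kexp} it has the form $\Theta(\xi_\nu,\abs{\xi_\nu}^{2s-1})$, where $\Theta(\xi,T)$ is analytic near $(0,0)$ and
\[
\Theta(0,0)=(s-1)/Y,\qquad\partial_T\Theta(0,0)\ne0 .
\]
By Lemma \ref{formal}, the convergent power series $\Phi(\xi-\nu,\Theta(\xi,T))$ vanishes when $T=\xi^{2s-1}$ and $\xi>0$ is small. The exponents $i+k(2s-1)$ are distinct, so the power series is zero. Therefore $\Phi$ vanishes on an open set, and hence identically.

Now fix $\e\ne-\nu$ in $J_\nu$. For small real $\tau$, let $r$ be the boundary parameter of $\KK_s+\tau\II_s$ at frequency $\xi_\nu$. By uniqueness, the modified version of $P_v$ is $P_v+P_{v'}$, where $v'\in V_\nu$ solves
\[
v'=\tau(M^{\nu b}v+M^{\nu\nu}v').
\]
Thus $M^{ab}(\e,r)=M^{ab}+\tau M^{a\nu}M^{\nu b}+O(\tau^2)$. In the same way $B^a(\e,r)=B^a+\tau M^{a\nu}B^\nu+O(\tau^2)$. Differentiating $\Phi=0$ at $\tau=0$ gives $D_\nu R=0$. Rational $s$ follow by continuity.
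\end{proof}

Fix $\nu=\nu_0$ for the rest of this section. Let $\nu_0,\nu_1,\dots,\nu_k\in\Lambda$ be distinct, with $k\ge2$. We call the maps
\begin{align*}
B'&=A_{\k_1}^{\nu_0\nu_1}\cdots A_{\k_k}^{\nu_{k-1}\nu_k}B^{\nu_k}:V_*\to V_\nu,\\
H&=A_{\k_1}^{\nu_0\nu_1}\cdots A_{\k_k}^{\nu_{k-1}\nu_k}A_{\k_{k+1}}^{\nu_k\nu_0}:V_\nu\to V_\nu
\end{align*}
\emph{paths} and \emph{loops}, respectively.

\begin{lemma}\label{tangent}
Let $R$ be an identity involving only $M=M^{\nu\nu}$ and $B=B^\nu$. For all real $\e$ and $s>2$, its differential at $(M,B)$ vanishes on $(0,B')$ for every path $B'$, and on $(H+H^*,0)$ for every loop $H$.
\end{lemma}

\begin{proof}
Write $i$ for $\nu_i$ in the indices. By Lemma \ref{derivation}, $D_{\nu_k}\cdots D_{\nu_1}R$ is an identity. By the chain rule it is a sum over the partitions of $\{1,\dots,k\}$. Each term is a higher differential of $R$ at $(M,B)$, with one argument for each block. That argument is the sum, over the orderings $i_1,\dots,i_l$ of the block, of
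\[
\big(M^{0i_1}M^{i_1i_2}\cdots M^{i_{l-1}i_l}M^{i_l0},\ \ M^{0i_1}M^{i_1i_2}\cdots M^{i_{l-1}i_l}B^{i_l}\big).
\]
Make the substitution of Lemma \ref{formal}, and take the coefficients of
\[
X_{01,\k_1}X_{12,\k_2}\cdots X_{k-1\,k,\k_k}
\]
and of the product of this monomial with $X_{k0,\k_{k+1}}$. Both can arise only from a single block, ordered as $1,\dots,k$ or as $k,\dots,1$. The first coefficient is $dR(0,B')$ and the second is $dR(H+H^*,0)$.
\end{proof}

\subsection{Chains of frames}
An isometry $\sigma$ with $\sigma^*\alpha=-\alpha$ will be called a \emph{reversal}. If reversals exist, they form one coset of $G$ and normalize $G$. A reversal $\sigma$ permutes the stationary points, and $g\mapsto\sigma gj$ permutes the frames.

\begin{lemma}\label{chains}
For all but countably many $\e$, the following holds for all $s>2$, $v,v'\in V_\nu$ and $\eta\in V_*$.
\begin{enumerate}
\item If $\ip{B'\eta}v=0$ for all paths $B'$, then $\ip{\eta(p)}{v(g)}=0$ for all stationary points $p$ and all frames $g$.
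\item If $\ip{(H+H^*)v}{v'}=0$ for all loops $H$, then for all frames $g,g'$
\begin{equation}\label{pair}
\ip{v(g')}{v'(g)}+\ip{v(\sigma gj)}{v'(\sigma g'j)}=0 .
\end{equation}
Here $\sigma$ is a reversal. If there is none, the second term is absent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the sets of isometries
\[
S^+=\{\sigma:\sigma\F\subset\F\},\qquad S^-=\{\sigma:\sigma\F j\subset\F\}.
\]
Both are invariant under $G$ on both sides. We first show that finitely many frames suffice to test membership. Choose $\k$ and $g_0\in\F_\k$. If $\sigma$ maps $g_0$ and $g_0w_\k$ into $\F$, then $\sigma g_0\in\F_\k$. This leaves only finitely many cosets $G\sigma$. For each of these that is not in $S^+$, choose a frame that it does not map into $\F$. Argue in the same way for $S^-$, using $\sigma g_0j\in\F_\k$. We conclude that the sets $G\backslash S^\pm$ are finite, and that for some finite $\F'\subset\F$
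\begin{equation}\label{finitetest}
\sigma\F'\subset\F\iff\sigma\in S^+,\qquad\sigma\F'j\subset\F\iff\sigma\in S^- .
\end{equation}

Let $g,g'$ be frames. Choose moving points $p_0=g\infty,\ p_1,\dots,\ p_k=g'\infty$, with $k\ge3$ and consecutive points distinct, which include all points of $\F'\infty$. Then
\[
g'=g\,n(t_0)w_{\k_1}n(t_1)\cdots w_{\k_k}n(t_k),
\]
where the partial products are frames over the $p_i$. Put $(U(t)a)(g)=a(gn(t))$ and
\[
W^\pm=U(\pm t_0)A_{\k_1}U(\pm t_1)\cdots A_{\k_k}U(\pm t_k).
\]
At the frame $\sigma g$, the function $W^+a$ equals $a(\sigma g')$ if $\sigma$ maps all partial products into $\F$, and it is zero otherwise. Conjugating by $j$ gives the same description of $W^-a$ at the frame $\sigma gj$. By \eqref{finitetest},
\begin{align*}
\ip{(W^+a)^\nu}v&=\sum_{\sigma\in G\backslash S^+}\ip{a(\sigma g')}{v(\sigma g)},\\
\ip{(W^-a)^\nu}v&=\sum_{\sigma\in G\backslash S^-}\ip{a(\sigma g'j)}{v(\sigma gj)} .
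\end{align*}

Take the hypothesis of (1) or (2) for the paths or loops with parameters $\k_1,\dots,\k_k$. Multiply it by $e(\xi_{\nu_i}t_i)$ for each free index $\nu_i$, and average over these indices one at a time, starting with the last. Each $A_\k$ involves only finitely many frames modulo $G$, and distinctness excludes only finitely many values at each step. So \eqref{inversion} applies. The outer translations act on $V_\nu$ by scalars, and the scalars for the terms coming from $H$ and $H^*$ agree. We obtain
\[
\ip{(W^+a_\eta)^\nu}v=0,\qquad\text{respectively}\qquad\ip{(W^+v)^\nu}{v'}+\overline{\ip{(W^-v')^\nu}v}=0 .
\]
Written out, these are
\begin{gather}
\sum_{\sigma\in G\backslash S^+}\ip{a_\eta(\sigma g')}{v(\sigma g)}=0,\label{sum1}\\
\sum_{\sigma\in G\backslash S^+}\ip{v(\sigma g')}{v'(\sigma g)}+\sum_{\sigma\in G\backslash S^-}\ip{v(\sigma gj)}{v'(\sigma g'j)}=0.\label{sum2}
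\end{gather}

It remains to discard the unwanted cosets. Choose an orientation preserving subgroup $\G_1$ of finite index in $G$ which acts trivially from the right on the finite sets $G\backslash S^\pm$. Then $\sigma\G_1\sigma^{-1}\subset G$ for all $\sigma\in S^\pm$. Replace $g'$ by $\g g'$ with $\g\in\G_1$. As a function of $\g$, the term of $\sigma\in S^\pm$ is a matrix coefficient of a representation
\[
\pi_\sigma\otimes e(\e m_\sigma),\qquad m_\sigma(\g)=\pm m(\sigma\g\sigma^{-1}).
\]
Here $\pi_\sigma$ is unitary and independent of $\e$.

Suppose that $m_\sigma\neq m_{\sigma'}$. Comparing determinants of irreducible constituents shows that the two representations have a common constituent for at most countably many $\e$. We exclude these $\e$. Matrix coefficients of representations without common constituents are linearly independent. So the terms with $m_\sigma=m$ in \eqref{sum1} and \eqref{sum2} sum to zero by themselves.

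If $\sigma\in S^\pm$ and $m_\sigma=m$, then $\pm h\circ\sigma-h$ is harmonic and $\G_1$-invariant. In each cusp it has the form $c_0x+c_1+o(1)$, and invariance forces $c_0=0$. So it is bounded, hence constant, and $\sigma^*\alpha=\pm\alpha$. The remaining cosets are therefore $G\subset S^+$ and the coset of reversals in $S^-$. This proves (2). It also proves (1), since every stationary point equals $g'0$ for some frame $g'$.
\end{proof}

\subsection{Cyclicity}

\begin{proof}[Proof of Theorem \ref{cyclic}]
Since $\rho$ is irreducible, the values of any non-zero $v\in V_\nu$ span $V$. Put $d=\dim V_\nu$ and consider the linear maps
\[
\Psi_1(\eta_0,\dots,\eta_d)=\sum_{i=0}^dM^iB\eta_i,\qquad\Psi_2(Q)=Q(M),
\]
where $\eta_i\in V_*$ and $Q$ is a polynomial of degree at most $d$. Choose an open rectangle in $I\times{]2,\infty[}$ on which both have constant rank. Their minors of the next size vanish on the rectangle and are analytic in $s$, so they are identities.

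Fix $(\e,s)$ in the rectangle such that Lemma \ref{chains} applies. Let $\Psi_i'$ be the derivative of $\Psi_i$ in a direction $(0,B')$ or $(H+H^*,0)$. By Lemma \ref{tangent} the derivatives of the minors vanish, which means that
\begin{equation}\label{rank}
\Psi_i'(\ker\Psi_i)\subset\operatorname{im}\Psi_i .
\end{equation}

Suppose that $\nu$ is not cyclic at $(\e,s)$. Then $M$ has an eigenvector $v_0$ orthogonal to $\operatorname{im}\Psi_1$. Let $X$ be the eigenspace containing $v_0$, and let $\Pi=\sum_ic_iM^i$ be the orthogonal projection onto $X$.

If $\Pi B\eta=0$, then $(c_i\eta)_i\in\ker\Psi_1$. By \eqref{rank}, $\Pi B'\eta\in\operatorname{im}\Psi_1$, so $\ip{B'\eta}{v_0}=0$ for every path $B'$. Lemma \ref{chains}(1) gives $\eta=0$. Thus $\Pi B$ is injective. Its image is orthogonal to $v_0$, so
\begin{equation}\label{large}
\dim X\ge\dim V_*+1\ge2 .
\end{equation}

Next apply \eqref{rank} to the minimal polynomial of $M$, and multiply by $\Pi$ on both sides. This polynomial has simple roots, so $\Pi(H+H^*)\Pi$ is a multiple of $\Pi$ for every loop $H$. Hence \eqref{pair} holds for any two orthogonal non-zero vectors $v,v'\in X$. Its first term is not identically zero, so a reversal $\sigma$ exists. What follows is Kramers' argument for time reversal symmetry.

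By \eqref{pair}, every linear relation among the vectors $v(g')$ implies the conjugate relation among the vectors $v'(\sigma g'j)$. So there is an antilinear bijection $J$ of $V$ with $Jv(g')=v'(\sigma g'j)$ for all $g'$. It satisfies
\[
J\rho_\e(\g)=\rho_\e(\sigma\g\sigma^{-1})J,\qquad\g\in G .
\]
By Schur's lemma this property determines $J$ up to a scalar, and $J^2=c\,\rho_\e(\sigma^2)$ with $c\ne0$. Fix one such $J$, and define antilinear operators $\JJ$ on $V_\nu$ and on $V_*$ by
\[
(\JJ v)(\sigma gj)=Jv(g),\qquad(\JJ\eta)(\sigma p)=J\eta(p).
\]
On both spaces $\JJ^2=c$. The number $c$ is real, because $\JJ$ commutes with $\JJ^2$.

We have shown that for every non-zero $v\in X$, the orthogonal complement of $v$ in $X$ is $\C\JJ v$. So $\dim X=2$, and $\JJ$ has no eigenvector in $X$. If $c$ were positive, $v+c^{-1/2}\JJ v$ would be such an eigenvector. Hence $c<0$, and this forces $\dim V_*$ to be even. But \eqref{large} gives $\dim V_*=1$, a contradiction.
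\end{proof}

\section{Proof of Theorems \ref{main} and \ref{class}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{class}]
We treat the finitely many irreducible summands $\rho$ of $\operatorname{Ind}_\G^G\chi$ separately. If $\rho$ is not open, then $V_*=0$. For non-critical $\e$ the spectrum is then discrete by Section \ref{truncated}, and every eigenfunction is a cusp form. If $\rho$ is open, Theorems \ref{notcyclic} and \ref{cyclic} show that cusp forms exist for at most countably many $\e$. This proves (1).

For (2), let $\rho$ be open. By Lemma \ref{continuity} it is enough to show that for small $\e\ne0$ no cusp form has its eigenvalue in $[a,b]$. Choose $\nu$ and $\delta>0$ with $[-\delta,\delta]\subset J_\nu$, and let $Z$ be the set defined by \eqref{system} with $\Sigma=\emptyset$. For non-critical $\e\in[-\delta,\delta]$, such a cusp form exists exactly when
\[
\big(\e,\,s(1-s),\,r(\e,s(1-s))\big)\in Z
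\]
for some $s$ in a fixed compact subinterval of $]1/2,1[$. By \eqref{Kexp}, the last coordinate is the ratio of two analytic functions of the bounded variables $\e$, $s$ and $\abs{\e+\nu}^{2s-1}$.

The set of these $\e$ is therefore definable in the real field with restricted analytic functions and the exponential function. By van den Dries and Miller \cite{DM}, every subset of $\R$ definable in this structure is a finite union of points and intervals. Our set is countable, so it is finite. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The vector of $\operatorname{Ind}_\G^G\chi$ supported on the identity coset generates this representation. By hypothesis it is fixed by the stabilizer of infinity in $G$, and $f$ vanishes at infinity. Its projection to each irreducible summand is thus a non-zero fixed vector. So every summand is open and $L^-_\e=0$.

The count now follows from Theorem \ref{class}(2). It shows that (R) fails if there is a small eigenvalue. If there is none, Lemma \ref{continuity} gives (R).
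\end{proof}

We now check that \eqref{test} implies asymmetry. Since $G$ is discrete, its elements fixing infinity have the form $z\mapsto z+t$ or $z\mapsto t-\overline z$. If a translation preserves $\alpha$, then $a_1e(t)=a_1$, so $t\in\Z$. If a reflection preserves $\alpha$, then $a_n=-e(-nt)\overline a_n$ for all $n$. This gives $a_2\overline a_1^{\,2}=-\overline a_2a_1^2$, which \eqref{test} excludes.

\begin{proof}[Proof of Corollary \ref{level}]
At a cusp with denominator $c$, the function $E_2(dz)$ contributes $(c,d)^2/d^2$ times the width to the constant term. So $f_{q_1,q_2}$ has real constant terms and vanishes at infinity. Its constant term at $0$ is a positive multiple of $(1-q_1^{-1})(1-q_2^{-2})$, so it is singular. We have $a_1=-24$ and
\[
a_2=-24\,(3-2\delta_{q_1,2}-\delta_{q_2,2})\ne0 .
\]
Hence \eqref{test} holds and Theorem \ref{main} applies.

For the last claim, a small eigenvalue of a congruence group occurs for some pair $(\G_0(q),\chi)$; see \cite[Section 5]{Ri}. It then also occurs at level $6q$.
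\end{proof}

\section{Further remarks}\label{further}

\subsection{Asymmetry cannot be dropped}
The group $\G_0(4)$ is freely generated by generators of two cusp stabilizers, whose product generates the stabilizer of the third cusp. Let $n$ be large and odd, and let $\psi$ be the character that sends both generators to $e(1/n)$. Take $\G=\ker\psi$, $\chi=1$ and $f=f_{2,2}$, and conjugate so that infinity has width one. Then
\[
L^2(\G,\chi_\e)\cong\bigoplus_{l\bmod n}L^2(\G_0(4),\psi^l\chi_\e).
\]
For $l\ne0$ and small $\e$ the character is non-trivial at all three cusps, so all eigenfunctions are cusp forms. For $l=0$ and small $\e$ there is no eigenvalue in $[a,b]$, by Lemma \ref{continuity} and the absence of small eigenvalues for $\G_0(4)$ \cite{Hu}. Thus (R) holds.

On the other hand, the lowest eigenvalue for $\psi$ is positive, and it tends to $0$ as $n\to\infty$ by the first argument in the proof of Lemma \ref{continuity}. So (S) fails.

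\subsection{Existence of asymmetric forms}
Suppose that $\G$ has at least three cusps, and at least four if its genus is zero. Then a form $f$ as in Theorem \ref{main} exists.

To see this, consider the real vector space of forms with real constant terms and $a_0=0$. The cusp forms and the forms with $a_1=0$ are proper subspaces. If $a_1\neq0$ and $f$ is not asymmetric, then $\alpha$ is preserved by a reflection which fixes infinity and lies in the commensurator of $\G$. The commensurator is countable, so it is enough to show that no such reflection preserves the whole space.

In positive genus, a reflection cannot preserve both $\Re(f\,dz)$ and $\Re(if\,dz)$ for a cusp form $f\ne0$. In genus zero, let $x$ be a Hauptmodul with its pole at infinity and with values $x_1,x_2,x_3$ at three other cusps. A reflection that fixes infinity and preserves $d\arg\frac{x-x_1}{x-x_i}$ descends to the $x$-sphere and interchanges $x_1$ and $x_i$. This cannot happen for both $i=2$ and $i=3$.

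\subsection{Cuspidal directions}
It is natural to ask whether Theorem \ref{class} also holds when $f\ne0$ is a cusp form. We have not been able to decide this. In that case no cusp moves and there are no critical points, while both Lemma \ref{crossing} and Lemma \ref{derivation} rest on the branching at such points. For the same reason Corollary \ref{level} reaches a prime level only through its multiples.

\begin{thebibliography}{99}
\bibitem{BV1} E. Balslev and A. Venkov, \emph{Selberg's eigenvalue conjecture and the Siegel zeros for Hecke $L$-series}, Adv. Stud. Pure Math. 26 (2000), 19--32.
\bibitem{BV2} E. Balslev and A. Venkov, \emph{Spectral theory of Laplacians for Hecke groups with primitive character}, Acta Math. 186 (2001), 155--217.
\bibitem{BLS} A. R. Booker, M. Lee and A. Str\"ombergsson, \emph{Twist-minimal trace formulas and the Selberg eigenvalue conjecture}, J. Lond. Math. Soc. 102 (2020), 1067--1134.
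\bibitem{Br} R. Bruggeman, \emph{Families of automorphic forms}, Birkh\"auser, 1994.
\bibitem{BFM} R. Bruggeman, M. Fraczek and D. Mayer, \emph{Perturbation of zeros of the Selberg zeta-function for $\Gamma_0(4)$}, Exp. Math. 22 (2013); arXiv:1201.2324.
\bibitem{CV} Y. Colin de Verdi\`ere, \emph{Pseudo-laplaciens II}, Ann. Inst. Fourier 33 (1983), 87--113.
\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.
\bibitem{HJ} L. Hillairet and C. Judge, \emph{Hyperbolic triangles without embedded eigenvalues}, Ann. of Math. 187 (2018), 301--377.
\bibitem{Hu} M. N. Huxley, \emph{Introduction to Kloostermania}, Banach Center Publ. 17 (1985), 217--306.
\bibitem{Ka} T. Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{KS} H. Kim and P. Sarnak, Appendix 2 to H. Kim, \emph{Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$}, J. Amer. Math. Soc. 16 (2003), 139--183.
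\bibitem{Ni} D. Niebur, \emph{A class of nonanalytic automorphic functions}, Nagoya Math. J. 52 (1973), 133--145.
\bibitem{PR} Y. N. Petridis and M. S. Risager, \emph{Dissolving cusp forms: higher order Fermi's golden rules}, Mathematika 59 (2013); arXiv:1003.2820.
\bibitem{PS1} R. Phillips and P. Sarnak, \emph{On cusp forms for co-finite subgroups of $PSL(2,\R)$}, Invent. Math. 80 (1985), 339--364.
\bibitem{PS2} R. Phillips and P. Sarnak, \emph{Cusp forms for character varieties}, Geom. Funct. Anal. 4 (1994), 93--118.
\bibitem{Ri} M. S. Risager, \emph{On Selberg's small eigenvalue conjecture and residual eigenvalues}, J. Reine Angew. Math. 656 (2011); arXiv:0707.2332.
\bibitem{Se1} A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math. 8 (1965), 1--15.
\bibitem{Se2} A. Selberg, \emph{Remarks on the distribution of poles of Eisenstein series}, Festschrift in honor of I. I. Piatetski-Shapiro, Part II, Weizmann, 1990, 251--278.
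\bibitem{St} F. Str\"omberg, \emph{Noncongruence subgroups and Maass waveforms}, J. Number Theory 199 (2019).
\bibitem{Ve} A. B. Venkov, \emph{Spectral theory of automorphic functions}, Proc. Steklov Inst. Math. 153 (1982).
\bibitem{Wo} S. A. Wolpert, \emph{Disappearance of cusp forms in special families}, Ann. of Math. 139 (1994), 239--291.
\end{thebibliography}
\end{document}
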